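\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\DS}{\mathbf{D}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Tight Lower Bound for\\ Monotone Minimal Perfect Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{monotone minimal perfect hash function} (MMPHF) for a set $S$ of $n$ keys from $\{1,\ldots,u\}$ is a data structure that reports the rank in $S$ of any key of $S$, and may report anything on other queries. Assadi, Farach-Colton, and Kuszmaul proved that an MMPHF, even a randomized one, needs $\Omega(n\log\log\log u)$ bits for all but extreme values of $u$, which matches the known upper bound. Kosolobov simplified their reductions but kept the long probabilistic argument at the center of their proof.

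We give a self-contained proof of the full theorem in which that argument is replaced by a calculation of under a page. The hard input is obtained by picking a node at a random depth of a complete tree and placing one random key below each of its children. The analysis consists of a telescoping sum, the AM--GM inequality, and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In the \textbf{monotone minimal perfect hash function} (MMPHF) problem, a set of keys $s_1<\cdots<s_n$ from $\{1,\ldots,u\}$ is to be summarized by a short bit string that supports the query
\[
\textsc{Rank}(q)=\begin{cases} i & \text{if } q=s_i,\\ \text{anything} & \text{if $q$ is not a key.}\end{cases}
\]
Because the summary need not recognize the keys, it can be much shorter than a description of the set. Belazzougui, Boldi, Pagh, and Vigna~\cite{BBPV09} showed that $O(n\log\log\log u)$ bits are enough.

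For over a decade, the best lower bound was the $\Omega(n)$ inherited from minimal perfect hashing~\cite{Meh82}. Assadi, Farach-Colton, and Kuszmaul~\cite{AFK23} then proved that the triple logarithm is necessary. They reduce the problem, through fractional colorings and graph products, to a lemma about random increasing sequences~\cite[Lemma~4.2]{AFK23}, whose proof takes up most of their paper. Kosolobov~\cite{Kos24} gave the simplest proof that we know of before this one. He removed the graph theory and extended the bound to $\Omega(n\min\{\log\log\log\frac un,\log n\})$ for all $u\geq(1+\varepsilon)n$. As he points out, however, his proof of the central lemma follows the original one and remains complicated.

\paragraph{Our result.} We give a short proof of the central lemma, with better parameters, and so of the whole theorem.

\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]
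\begin{theorem}[Formalized in Theorem~\ref{thm:main}]\label{res:main}
Let $n\cdot 2^{\sqrt{\log n}}\leq u\leq\exp(\exp(\mathrm{poly}(n)))$. Every MMPHF for $n$ keys from a universe of size $u$ uses $\Omega(n\log\log\log u)$ bits in expectation on some input, even if it has unlimited time and free randomness.
\end{theorem}
\end{mdframed}

This is the theorem of~\cite{AFK23}, in the same model and for the same range of $u$. If in addition $u\leq 2^{2^n}$, the proof gives the sharper bound $(1-o(1))\,n\log\log\log u$ at no extra cost. It also recovers Kosolobov's extension once $n$ and $u/n$ exceed an absolute constant; for bounded $u/n$, that extension is the classical $\Omega(n)$ bound.

\paragraph{Our techniques.} Each memory state of an MMPHF labels every element of the universe with an answer. As in~\cite{AFK23,Kos24}, the task is to find random keys $X_1<\cdots<X_m$, in a universe of size $2^{2^{\mathrm{poly}(m)}}$, such that any fixed labeling gets all $m$ ranks right with probability only $m^{-\Omega(m)}$.

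Both earlier proofs draw the keys one after another from shrinking windows, with a new random scale for each key. They must then show that a label that is frequent when its key is drawn stays frequent down to the last window. This calls for nested ranges of scales, a decomposition of each window into dense and sparse parts, and an accounting over the $m$ dependent rounds.

We use \emph{one} random scale for all the keys. We pick an interval at that scale, cut it into $m$ equal parts, and draw $X_i$ from the $i$-th part. Given the interval, the keys are independent, so the probability that the labeling is right is a product of $m$ frequencies. At a typical scale, the $m$ parts have nearly the same label frequencies. The $m$ factors then sum to at most about $1$, and their product is at most about $m^{-m}$.

Random scales are a known tool in other areas. Our way of picking the interval is the ``$d$-sampling'' of Feige, Koren, and Tennenholtz~\cite{FKT14}, and Claim~\ref{clm:telescope} is a vector-valued form of the telescoping argument behind their local repetition lemma. Multiscale distributions on increasing tuples, of essentially the kind used here, appear in the gap instances of Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar~\cite{GHMRC11} for ordering problems. For pairs, Arman, R\"odl, and Sales~\cite{ARS21} analyze a sparsified version of the same distribution in their work on shift graphs. Our contribution is to see that such a distribution is hard for MMPHFs, and to prove the required exponentially small probability in a few lines (Claim~\ref{clm:node}). The proof does not rely on any result from these papers.

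\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[t]=\{1,\ldots,t\}$. Logarithms are in base $2$, and $\norm{\cdot}$ is the Euclidean norm.

\subsection{The Problem and the Model}

We work in the model of~\cite{AFK23}. An MMPHF algorithm $\DS(n,u)$ has a random tape $r$, which is independent of the input and is not counted as space. It maps each $n$-element set $S\subseteq[u]$ to a bit string $\DS^r(S)$. The answer to a query $q\in[u]$ is an integer determined by $r$, $\DS^r(S)$, and $q$. It must be $i$ whenever $q$ is the $i$-th smallest element of $S$. Running time is unrestricted, and the cost of the algorithm is
\[
d(n,u):=\max_{S}\ \Exp_r\,|\DS^r(S)|.
\]
Deterministic algorithms are the special case in which $r$ is not used.

\subsection{Labelings and Hard Distributions}

\begin{definition}
A \textbf{labeling} of $[u]$ is a function $f:[u]\to\mathbb{Z}$. It \textbf{fits} a set $\{s_1<\cdots<s_n\}$ if $f(s_i)=i$ for all $i\in[n]$. For $0<\delta\leq1$, a distribution on $n$-element subsets of $[u]$ is \textbf{$\delta$-hard} if every fixed labeling fits a sample from it with probability at most $\delta$.
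\end{definition}

\section{A Lower Bound for MMPHF via Hard Distributions}\label{sec:reduction}

We prove the following explicit form of Theorem~\ref{res:main}.

\begin{theorem}[Formalization of Theorem~\ref{res:main}]\label{thm:main}
Let $\tau\geq64$ be a real number, and let $n\geq\tau$ and $u\geq n\cdot2^{2^\tau}$ be integers. Then every MMPHF algorithm $\DS(n,u)$ satisfies
\begin{equation}\label{eq:main}
d(n,u)\geq n\cdot(\log\tau-\log\log\tau-4).
\end{equation}
In particular, for any constant $c\geq1$, if $n\cdot2^{\sqrt{\log n}}\leq u\leq2^{2^{n^c}}$ then, as $n\to\infty$,
\begin{equation}\label{eq:range}
d(n,u)\geq(1/c-o(1))\cdot n\log\log\log u.
\end{equation}
\end{theorem}

The formal statement in~\cite{AFK23} has the upper limit $u\leq2^{n^{n^2+n}}$, which is covered by $c=3$. This section reduces Theorem~\ref{thm:main} to a single lemma. The reduction is that of~\cite{AFK23}, in the direct form due to~\cite{Kos24}, with some attention to constants.

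\subsection{From Hard Distributions to Space}

\begin{lemma}\label{lem:space}
If there is a $\delta$-hard distribution on $n$-element subsets of $[u]$, then every MMPHF algorithm has $d(n,u)\geq\log(1/\delta)-3$.
\end{lemma}

\begin{proof}
Fix $r$ and draw $S$ from the distribution. Each string that the algorithm can store defines a labeling, namely its answers to the $u$ queries, and the labeling defined by $\DS^r(S)$ fits $S$. Hence each string is stored with probability at most $\delta$. Fewer than $2^t$ strings are shorter than $t$, so with $T=\lfloor\log(1/\delta)\rfloor$,
\[
\Exp_S|\DS^r(S)|\;\geq\;\sum_{t=1}^{T}\Pr_S\big(|\DS^r(S)|\geq t\big)\;\geq\;\sum_{t=1}^{T}(1-2^t\delta)\;\geq\;T-2 .
\]
This holds for every $r$, so $d(n,u)\geq\Exp_S\Exp_r|\DS^r(S)|\geq T-2\geq\log(1/\delta)-3$.
\end{proof}

The next lemma takes the place of~\cite[Lemma~4.2]{AFK23}. We prove it in Section~\ref{sec:hard}.

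\begin{lemma}\label{lem:main}
For every integer $m\geq4$ and $M=m^{m^m}$, there is a $(3/m)^m$-hard distribution on $m$-element subsets of $[M]$.
\end{lemma}

\subsection{Extending the Bound to All Universe Sizes}

To handle smaller universes, we place independent samples from Lemma~\ref{lem:main} side by side.

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemma~\ref{lem:main})]
Let $m=\lfloor\tau/(2\log\tau)\rfloor$, $M=m^{m^m}$, and $k=\lfloor n/m\rfloor$. Since $\tau\geq64$, we have $m\geq4$ and $m/3\geq\tau/(8\log\tau)$. Also $\log\log M\leq2m\log m\leq\tau$, so $nM\leq u$.

Draw $S_0,\ldots,S_{k-1}\subseteq[M]$ independently from the distribution of Lemma~\ref{lem:main}. Let $S$ consist of the shifted sets $bM+S_b$ for $0\leq b<k$, together with the $n-km$ integers that follow $kM$. Then $S$ is an $n$-element subset of $[nM]\subseteq[u]$. If a labeling $f$ fits $S$, then for every $b$ the labeling $x\mapsto f(bM+x)-bm$ of $[M]$ fits $S_b$. For a fixed $f$ these $k$ events are independent, so the distribution of $S$ is $(3/m)^{km}$-hard. By Lemma~\ref{lem:space},
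\[
d(n,u)\;\geq\;(n-m)\log\frac m3-3\;\geq\;n\log\frac m3-m\log m\;\geq\;n\log\frac{\tau}{8\log\tau}-n,
\]
where the last step uses $m\log m\leq\tau\leq n$. This is~\eqref{eq:main}.

For~\eqref{eq:range}, let $n$ be large and take $\tau=\frac13(\log\log u)^{1/c}$, which tends to infinity with $n$. The upper limit on $u$ gives $\tau\leq n$. The lower limit says that $y:=\log(u/n)$ satisfies $\log n\leq y^2$, so $\log u\leq y+y^2\leq y^3$. Thus $2^\tau\leq(\log u)^{1/3}\leq y$, that is, $u\geq n\cdot2^{2^\tau}$. So~\eqref{eq:main} applies and gives~\eqref{eq:range}.
\end{proof}

\section{A Hard Distribution with One Random Scale}\label{sec:hard}

It remains to prove Lemma~\ref{lem:main}. Let $L=m^m$, so that $M=m^L$. View the elements of $[M]$, from left to right, as the leaves of a complete $m$-ary tree whose root has depth $0$ and whose leaves have depth $L$. The children of an internal node $v$ are denoted $v_1,\ldots,v_m$, from left to right. A leaf counts as lying below itself.

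\subsection{An Overview of the Proof}

We will pick a node at a random depth and put one key below each of its children. There are two obvious ways to try to fit such a set. One is to label the leaves at random from $[m]$, which succeeds with probability $m^{-m}$. The other is to guess the depth, and to label each leaf by the branch that its path from the root takes at that depth. This succeeds if the guess is right, which has probability $1/L$.

We show that no labeling does much better than these two together: it succeeds with probability at most $(2/m)^m+4/L$. The reason is that a labeling can do well at a node only if the label frequencies vary among its children (Claim~\ref{clm:node}), while the variance available to all $L$ depths together is at most $1$ (Claim~\ref{clm:telescope}).

\subsection{The Distribution in Lemma~\ref{lem:main}}

\begin{mdframed}
\begin{enumerate}[label=$(\roman*)$]
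\item Pick a uniformly random depth in $\{0,\ldots,L-1\}$, and then a uniformly random node $V$ of that depth.
\item Independently for each $i\in[m]$, pick a uniformly random leaf $X_i$ below the child $V_i$.
\item Output $X=\{X_1,\ldots,X_m\}$.
\end{enumerate}
\end{mdframed}

We always have $X_1<\cdots<X_m$, so a labeling $f$ fits $X$ exactly when $f(X_i)=i$ for all $i\in[m]$.

\subsection{Analysis of the Distribution -- Proof of Lemma~\ref{lem:main}}

Fix a labeling $f$ of $[M]$. For a node $v$ and $i\in[m]$, let $p_i(v)$ be the fraction of the leaves below $v$ that have label $i$, and let $p(v)=(p_1(v),\ldots,p_m(v))$. The entries of $p(v)$ are nonnegative and sum to at most $1$, so $\norm{p(v)}^2\leq1$. If $v$ is internal, then $p(v)$ is the mean of $p(v_1),\ldots,p(v_m)$. The \textbf{variance} of these $m$ vectors is therefore
\begin{equation}\label{eq:var}
\Delta(v):=\frac1m\sum_{i=1}^m\norm{p(v_i)-p(v)}^2=\Big(\frac1m\sum_{i=1}^m\norm{p(v_i)}^2\Big)-\norm{p(v)}^2 .
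\end{equation}

\begin{claim}\label{clm:telescope}
$\Exp[\Delta(V)]\leq1/L$.
\end{claim}

\begin{proof}
Let $\Phi_\ell\in[0,1]$ be the average of $\norm{p(v)}^2$ over the nodes $v$ of depth $\ell$. For $\ell<L$, the average of $\Delta(v)$ over these nodes is $\Phi_{\ell+1}-\Phi_\ell$, by~\eqref{eq:var}. Hence
\[
\Exp[\Delta(V)]=\frac1L\sum_{\ell=0}^{L-1}(\Phi_{\ell+1}-\Phi_\ell)=\frac{\Phi_L-\Phi_0}{L}\leq\frac1L. \qedhere
\]
\end{proof}

\begin{claim}\label{clm:node}
For every internal node $v$, we have $\Pr(f\text{ fits }X\mid V=v)\leq(2/m)^m+4\Delta(v)$.
\end{claim}

\begin{proof}
Let $a=\frac1m\sum_{i=1}^mp_i(v_i)\in[0,1]$. The keys are independent given $V=v$, so by AM--GM,
\[
\Pr(f\text{ fits }X\mid V=v)=\prod_{i=1}^mp_i(v_i)\leq a^m .
\]
If $a\leq2/m$, we are done. Otherwise,
\[
\frac a2\;\leq\;a-\frac1m\;\leq\;\frac1m\sum_{i=1}^m\big(p_i(v_i)-p_i(v)\big)\;\leq\;\frac1m\sum_{i=1}^m\norm{p(v_i)-p(v)}\;\leq\;\sqrt{\Delta(v)}.
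\]
Here the second step uses $\sum_ip_i(v)\leq1$, the third bounds a coordinate of a vector by its norm, and the last is Cauchy--Schwarz. Thus $a^m\leq a^2\leq4\Delta(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Average Claim~\ref{clm:node} over $V$ and apply Claim~\ref{clm:telescope}. Since $L=m^m$, every labeling $f$ satisfies
\[
\Pr(f\text{ fits }X)\;\leq\;\Big(\frac2m\Big)^m+\frac4L\;=\;\frac{2^m+4}{m^m}\;\leq\;\Big(\frac3m\Big)^m. \qedhere
\]
\end{proof}

\end{document}
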